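\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PI}{\mathcal{P}_{I}}
\newcommand{\PII}{\mathcal{P}_{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Fluctuations for random Toeplitz matrices]
{A Short Proof of the Central Limit Theorem for Random Toeplitz Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be a real symmetric Toeplitz band matrix with zero diagonal, generated by independent random variables with mean zero, variance one, a common fourth moment and uniformly bounded moments of each order. Liu, Sun and Wang proved that polynomial linear statistics of its eigenvalues have Gaussian fluctuations as the bandwidth tends to infinity. We give a short, self-contained proof of their theorem, including the limiting variance. The main step is to count the terms of a cumulant twice, reading their subscripts from the left and then from the right, and to multiply the two bounds.
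\end{abstract}

\maketitle

\section{Introduction and main results}

Random Toeplitz matrices are among the simplest random matrices whose entries are strongly dependent. Bai \cite{Bai} asked for their limiting eigenvalue distribution. Its existence was proved by Bryc, Dembo and Jiang \cite{BDJ} and by Hammond and Miller \cite{HM}; for band matrices see \cite{BB,Kargin,LW}.

The next question concerns fluctuations. Central limit theorems for traces were obtained combinatorially by Jonsson \cite{Jonsson} for Wishart matrices, by Sinai and Soshnikov \cite{SS} for Wigner matrices, and by Anderson and Zeitouni \cite{AZ} for band matrices with independent entries. Chatterjee \cite{Ch} treated Gaussian Toeplitz matrices through second order Poincar\'e inequalities. The theorem for Toeplitz matrices with general entries is due to Liu, Sun and Wang \cite{LSW}, and our purpose is to simplify its proof.

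The model is the following. Let $a_1,a_2,\ldots$ be independent real random variables with
\begin{equation}\label{moments}
\E[a_j]=0,\quad \E[a_j^2]=1,\quad \E[a_j^4]=\kappa,\quad
\sup_{j\ge1}\E[|a_j|^k]<\infty\ \text{ for every }k\ge3 .
\end{equation}
Put $a_0=0$ and $a_{-j}=a_j$. Let the bandwidths $b_n<n$ satisfy
\begin{equation}\label{band}
b_n\to\infty,\qquad b_n/n\to b\in[0,1].
\end{equation}
Define $T_n=(a_{i-j}\mathbf 1_{|i-j|\le b_n})_{i,j=1}^n$ and $A_n=T_n/\sqrt{b_n}$. For a real polynomial $Q$ put
\[
\omega_Q=\frac{\sqrt{b_n}}{n}\bigl(\tr Q(A_n)-\E[\tr Q(A_n)]\bigr),
\]
and write $\omega_p$ when $Q(x)=x^p$.

\begin{theorem}[Liu, Sun and Wang]\label{main}
Assume \eqref{moments} and \eqref{band}. For every real polynomial $Q(x)=\sum_{j=2}^p c_jx^j$,
\[
\omega_Q\longrightarrow N(0,\sigma_Q^2),\qquad
\sigma_Q^2=\sum_{i,j=2}^p c_ic_j\,\sigma_{i,j},
\]
in distribution as $n\to\infty$, where $\sigma_{i,j}$ is given by \eqref{sigma} and $N(0,0)$ is the point mass at $0$. In particular, $\omega_p\to N(0,\sigma_{p,p})$ for each $p\ge2$.
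\end{theorem}

The difficulty is to show that there are few clusters of three or more vectors of subscripts. In \cite[Lemma 5.3]{LSW} this is done by repeatedly merging vectors, describing the clusters that admit no further merging, choosing a minimal dominating set and examining seven cases. Later papers \cite{LS,KMS1} refer to that proof. Kiran Kumar, Maurya and Saha \cite{KMS2,KMS3} have another approach, which covers many patterned matrices, including band matrices with $b>0$. It rests on a classification of the contributing clusters, obtained through a chain of lemmas.

We use no merging and no classification of large clusters. We write all the subscripts on a line, and count the free choices once from the left and once from the right. Every absolute value is repeated, so no subscript is free both times. In a suitable order, each vector has a subscript that is free neither time, and one vector has two. The product of the two counts is then the required estimate (Lemma \ref{count}). The covariance is read off from the rank of two linear equations. The only outside input is the method of cumulants.

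The expansion in balanced vectors, the notion of a cluster and the limiting integrals come from \cite{LW,LSW}. Expressing a Toeplitz trace through the range of a walk goes back to Kac \cite{Kac}. Revealing subscripts in one well-chosen order, and saving a choice because a walk must close, is a standard device; see \cite{BDJ,HM}. What we add is the combination of two opposite readings, which we have not found in the work on these matrices.

Section \ref{integrals} defines the integrals in the variance, and Section \ref{expansion} expands the cumulants. Section \ref{covariance} finds the limit of the second cumulant. Section \ref{higher} bounds the others and completes the proof. Section \ref{extensions} records two variants.

\section{Integrals associated with partitions}\label{integrals}

A vector $y\in\R^p$ is \emph{balanced} if its coordinates add up to zero. For such a vector, with partial sums $s_k=y_1+\cdots+y_k$, put
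\begin{equation}\label{W}
W(y)=\Bigl(1-\max_{1\le k\le p}s_k+\min_{1\le k\le p}s_k\Bigr)_+
=\int_0^1\prod_{k=1}^p\mathbf 1_{[0,1]}(t+s_k)\,dt .
\end{equation}
The function $W$ is continuous and even, and $0\le W\le1$.

\begin{definition}
Let $p,q\ge2$, and split $\{1,\ldots,p+q\}$ into the \emph{rows} $\{1,\ldots,p\}$ and $\{p+1,\ldots,p+q\}$. A block of a partition of this set is a \emph{cross} if it meets both rows.
\begin{enumerate}
\item $\PI(p,q)$ is the set of pair partitions with at least three crosses.
\item $\PII(p,q)$ is the set of partitions with exactly one cross, such that the cross has two elements in each row and all other blocks are pairs.
\end{enumerate}
Both sets are empty when $p+q$ is odd.
\end{definition}

Let $\pi$ belong to either set, and give each block $V$ a real variable $x_V$. Form $(y,y')\in\R^p\times\R^q$ by writing, from left to right, $(x_V,-x_V)$ on each pair and $(x_V,-x_V,-x_V,x_V)$ on a block of size four. Let $L_\pi$ be the space of all such $(y,y')$ with $y$ and $y'$ balanced.

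For $\pi\in\PII(p,q)$ balance is automatic. For $\pi\in\PI(p,q)$ it is the single relation $\sum_{V\text{ a cross}}x_V=0$, which we use to eliminate the variable of one cross. In both cases $L_\pi$ is parametrized by the remaining variables $x\in\R^d$, where $d=(p+q)/2-1$, and its integer points correspond to $x\in\mathbb Z^d$. Define
\begin{equation}\label{f}
f(\pi)=\int_{\{x\in\R^d:\ (y,y')\in[-1,1]^{p+q}\}}W(by)\,W(by')\,dx
\end{equation}
and
\begin{equation}\label{sigma}
\sigma_{p,q}=2\sum_{\pi\in\PI(p,q)}f(\pi)
+2(\kappa-1)\sum_{\pi\in\PII(p,q)}f(\pi).
\end{equation}

\begin{remark}
By \eqref{W} and the evenness of $W$, the integrals $f_I^{\pm}(\pi)$, respectively $f_{II}^{\pm}(\pi)$, of \cite{LSW} both equal $f(\pi)$. So \eqref{sigma} is the formula of that paper, with one correction that already appears in Li and Sun \cite[Section 3]{LS}. The 2010 preprint of \cite{LSW} also sums over pair partitions with one or two crosses, and these must be left out. For example, if $a_j=\pm1$ then $\omega_2\equiv0$, whereas the pair partitions with two crosses would give it a positive variance.
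\end{remark}

\section{Trace formula and cumulants}\label{expansion}

From now on $m=b_n$. Let $\B_p$ be the set of balanced vectors $J=(j_1,\ldots,j_p)$ in $\{\pm1,\ldots,\pm m\}^p$, and put $a_J=a_{j_1}\cdots a_{j_p}$.

\begin{lemma}\label{trace}
We have $\frac1n\tr T_n^p=\sum_{J\in\B_p}W(J/n)\,a_J$.
\end{lemma}

\begin{proof}
The trace is a sum over closed walks $i_0,i_1,\ldots,i_p=i_0$ in $\{1,\ldots,n\}$. A walk with steps $j_u=i_u-i_{u-1}$ contributes $a_J$ if $J\in\B_p$, and zero otherwise. If $J$ has partial sums $s_k$, its possible starting points are given by $1-\min s_k\le i_0\le n-\max s_k$. There are $nW(J/n)$ of them.
\end{proof}

The joint cumulant of random variables with finite moments is
\begin{equation}\label{cumdef}
\Cum(X_1,\ldots,X_l)=\sum_{\rho}(-1)^{|\rho|-1}(|\rho|-1)!
\prod_{B\in\rho}\E\Bigl[\prod_{t\in B}X_t\Bigr],
\end{equation}
where $\rho$ runs over the partitions of $\{1,\ldots,l\}$. It is the mean for $l=1$ and the covariance for $l=2$. We use two textbook facts \cite[Section 6.1]{JLR}.
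\begin{enumerate}
\item[(C1)] The cumulant is multilinear, and it vanishes if its arguments split into two nonempty families that are independent of each other. In particular, for $l\ge2$ it is unchanged when constants are added to the arguments.
\item[(C2)] If the cumulants $\Cum(X_n,\ldots,X_n)$ of orders $1,2,3,4,\ldots$ tend to $0,\sigma^2,0,0,\ldots$, then $X_n\to N(0,\sigma^2)$ in distribution.
\end{enumerate}

Fix $l\ge2$ and $p_1,\ldots,p_l\ge2$, and put $P=p_1+\cdots+p_l$. Lemma \ref{trace} and (C1) give
\begin{equation}\label{cum}
\Cum(\omega_{p_1},\ldots,\omega_{p_l})
=m^{-\frac{P-l}{2}}\sum_{J_1\in\B_{p_1},\ldots,J_l\in\B_{p_l}}
\Cum(a_{J_1},\ldots,a_{J_l})\prod_{t=1}^lW(J_t/n).
\end{equation}
We view $(J_1,\ldots,J_l)$ as an \emph{array} with $l$ balanced rows and $P$ positions, and write $j_u$ for the entry at position $u$.

\begin{definition}
Two distinct positions $u,v$ are \emph{partners} if $|j_u|=|j_v|$. If they lie in different rows, we call both positions \emph{joint} and the two rows \emph{neighbours}. The array is a \emph{cluster} if every position has a partner and the graph of neighbouring rows is connected.

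The \emph{pattern} of an array consists of the signs of all its entries, together with the partition of the positions according to the value of $|j_u|$.
\end{definition}

Whether an array is a cluster depends only on its pattern. The number of patterns is bounded independently of $n$.

\begin{lemma}\label{vanish}
The terms of the sum in \eqref{cum} are bounded uniformly in $n$ and in the array, and only clusters give nonzero terms.
\end{lemma}

\begin{proof}
The bound follows from \eqref{cumdef}, H\"older's inequality and \eqref{moments}. If $u$ has no partner, every product in \eqref{cumdef} has the factor $\E[a_{j_u}]=0$. If the graph is disconnected, the $a_{J_t}$ split into two independent families and (C1) applies.
\end{proof}

\section{Covariance}\label{covariance}

\begin{theorem}\label{cov}
For all $p,q\ge2$, we have $\E[\omega_p\omega_q]\to\sigma_{p,q}$ as $n\to\infty$.
\end{theorem}

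\begin{proof}
For $l=2$ the prefactor in \eqref{cum} is $m^{-d}$, where $d=(p+q)/2-1$. Fix the pattern of a cluster $(J,J')$. Its partition $\pi$ has $k\le d+1$ blocks, and at least one of them is a cross. Balance of the rows gives two homogeneous linear equations for the $k$ absolute values. In each equation, the coefficient of a block is the sum of its signs in that row. If the system has rank $r$, at most $m^{k-r}$ arrays have this pattern. So the pattern contributes $o(1)$ unless $k-r\ge d$, which leaves two possibilities.

\emph{Suppose $r=0$ and $k\ge d$.} The signs of each block cancel within each row, so a cross has at least two elements in each row. Hence $p+q\ge2k+2$, that is, $k\le d$. Equality must hold, and so $\pi\in\PII(p,q)$.

\emph{Suppose $r=1$ and $k=d+1$.} Then $\pi$ is a pair partition. A cross has coefficient $\pm1$ in both equations, so the equations agree up to sign. After replacing $J'$ by $-J'$ if necessary, they add up to zero, which says that the two signs of every pair cancel. The entries of $J$ on the crosses then have sum zero. They are nonzero and have distinct absolute values, so there are at least three of them. Thus $\pi\in\PI(p,q)$.

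In both cases exactly one of $(J,J')$ and $(J,-J')$ lies in $L_\pi$, and these two arrays give the same term in \eqref{cum}. By \eqref{moments}, the number $c(\pi)=\Cov(a_J,a_{J'})$ is $1$ for $\pi\in\PI(p,q)$ and $\kappa-1$ for $\pi\in\PII(p,q)$. Therefore
\begin{equation}\label{riemann}
\E[\omega_p\omega_q]=2\sum_{\pi\in\PI(p,q)\cup\PII(p,q)}c(\pi)\;
m^{-d}\sum_{(J,J')}W(J/n)\,W(J'/n)+o(1),
\end{equation}
where the inner sum is over the arrays in $L_\pi$ with partition $\pi$.

These arrays are all the integer points of $L_\pi\cap[-m,m]^{p+q}$, except those with some $x_V=0$ or with $x_V=\pm x_{V'}$ for some $V\ne V'$. None of these equations holds identically on $L_\pi$, since the relation defining $L_\pi$, if there is one, involves at least three variables. So only $O(m^{d-1})$ points are missing, and we may add them. Now $W$ is uniformly continuous, and $J/n=(m/n)(J/m)$ with $m/n\to b$. Hence $m^{-d}$ times the inner sum is, up to $o(1)$, a Riemann sum for the integral \eqref{f} of a continuous function over a polytope. It tends to $f(\pi)$.
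\end{proof}

\section{Higher cumulants}\label{higher}

\begin{lemma}\label{count}
If $l\ge3$, at most $m^{(P-l-1)/2}$ clusters have any given pattern.
\end{lemma}

\begin{proof}
Fix the pattern of a cluster, and let $S$ be the set of arrays with this pattern. Suppose that the $P$ positions have been placed on a line, in any order. Call a position $u$ \emph{determined from the left} if any two arrays in $S$ that agree at all positions to the left of $u$ also agree at $u$. Define \emph{determined from the right} in the same way, and call $u$ \emph{pinned} if it is determined from both sides.

Let $\alpha$ be the number of positions not determined from the left. Reading from left to right, we recover an array in $S$ from its entries at these positions. The signs are fixed, so $|S|\le m^\alpha$. Likewise $|S|\le m^\beta$, where $\beta$ is the number of positions not determined from the right. Every position has a partner, and is determined from the side on which that partner lies. So no position is counted in both $\alpha$ and $\beta$, and
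\begin{equation}\label{twice}
|S|^2\le m^{\alpha+\beta}=m^{P-\#\{\text{pinned positions}\}}.
\end{equation}
It remains to find an order with at least $l+1$ pinned positions.

A connected graph on $l\ge3$ vertices has a vertex of degree at least two, so some row $R$ has two neighbours. Place the rows one after another, with one of these neighbours to the left of $R$ and the other to the right. We are still free to order each row, and we use the following observation.
\begin{quote}
$(*)$ A joint position is pinned if it stands at the end of its row that faces a partner in another row.
\end{quote}
Indeed, the partner determines it from one side. The rest of its own row lies on the other side, and determines it because the row is balanced.

Every row has a joint position, so by $(*)$ we can pin one position in each row other than $R$. We now pin two positions in $R$.

Suppose first that $R$ has at least two joint positions. Each has a partner in a row to the left or in a row to the right, and both directions occur. We can therefore choose two distinct positions of $R$, one for each direction. Put them at the corresponding ends of $R$ and apply $(*)$.

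Suppose now that $R$ has only one joint position $u$. Then $u$ has partners on both sides, so it is pinned wherever it stands. The rest of $R$ is a union of blocks of the pattern, and its entries have sum $-j_u\ne0$. Hence the signs of one of these blocks, say $V$, have a sum $\gamma\ne0$. Put $V$ at the right end of $R$, and let $v$ be its leftmost position. A partner in $V$ determines $v$ from the right. The balance equation
\[
\gamma\,|j_v|=-\sum_{w\in R\setminus V}j_w
\]
determines $v$ from the left. Thus $u$ and $v$ are both pinned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $l\ge3$, formula \eqref{cum} and Lemmas \ref{vanish} and \ref{count} give
\[
\Cum(\omega_{p_1},\ldots,\omega_{p_l})=O(m^{-1/2}).
\]
By multilinearity, every cumulant of $\omega_Q=\sum_jc_j\omega_j$ of order at least three tends to zero. The mean of $\omega_Q$ is zero, and its variance tends to $\sigma_Q^2$ by Theorem \ref{cov}. The theorem follows from (C2).
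\end{proof}

\begin{remark}
The hypothesis $a_0=0$ enters Lemma \ref{count} through $j_u\ne0$. If zero subscripts were allowed, the rows $(0,x_t,-x_t)$, $1\le t\le l$, would give a number of clusters of order $m^l=m^{(P-l)/2}$, and the lemma would fail.
\end{remark}

\section{Extensions to related models}\label{extensions}

The same proof applies to two other statistics studied in \cite{LSW}.

\subsection{Sums of balanced products}
After Lemma \ref{trace} we used only that $W$ is bounded, uniformly continuous and even. Replacing $W$ by the constant $W(0)=1$ shows that, for $p\ge2$,
\[
m^{-(p-1)/2}\sum_{J\in\B_p}\bigl(a_J-\E[a_J]\bigr)\longrightarrow N(0,\sigma_{p,p})
\]
in distribution as $m\to\infty$, where $\sigma_{p,p}$ is evaluated at $b=0$.

\subsection{Several independent matrices}
Take independent matrices satisfying the hypotheses of Theorem \ref{main}, with the same $b_n$ and $\kappa$. Lemma \ref{trace} holds for a product of $p\ge2$ of them, repetitions allowed, if the $u$th factor of $a_J$ is taken from the $u$th matrix. Lemmas \ref{vanish} and \ref{count} are unchanged. In \eqref{riemann}, the covariance $c(\pi)=\Cov(a_J,a_{J'})$ depends only on $\pi$ and on the two products, since a third moment can occur only multiplied by a first moment. By (C2) and the Cram\'er--Wold device, the traces of such products, centred and scaled like $\omega_p$, converge jointly to a Gaussian family with covariances $2\sum_\pi c(\pi)f(\pi)$.

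\end{document}
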